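\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\EB}{\mathcal{EB}}
\newcommand{\Id}{\mathbb{I}_d}

\begin{document}

\title{Brenier's maximization problem for the Euler equations viewed through the generalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\markboth{}{}

\section*{Abstract}
Brenier \cite{Br} associated a concave maximization problem with the initial value problem for the incompressible Euler equations. He proved that it always has a solution, that its value is the least energy of sub-solutions, and that it recovers smooth solutions over short times. We give a shorter proof of these results. Once the pressure is minimized out, the energy of a sub-solution becomes a finite, continuous, convex functional on $L^2\times L^1$. A single application of the Hahn--Banach theorem then gives both a maximizer, already in the right space, and the optimal value. The duality formula extends in this way from continuous to square-integrable data.

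\subsection*{Keywords}
Euler equations, convex duality, sub-solutions, generalized energy, Hahn--Banach theorem

\section*{Introduction}
Let $D=\mathbb{R}^d/\mathbb{Z}^d$ and $Q=[0,T]\times D$. Throughout, $P_0\in L^2(D,\mathbb{R}^d)$ is divergence-free and has zero mean. Integrals with no indicated domain are over $Q$, and $\|\cdot\|$ is the norm of $L^2(Q)$. The space $\mathbb{S}$ of symmetric $d\times d$ matrices carries its usual order, the product $M:N=\tr(MN)$ and the operator norm $|M|$. A \emph{pair} is a function or a measure on $Q$ with values in $\mathbb{R}^d\times\mathbb{S}$.

Let $\Pi=\mathrm{Id}+\nabla(-\Delta)^{-1}\dv$ be the Leray projector and $\nabla^s$ the symmetric gradient. The operators
$$
LE=\nabla^s\Pi E,\qquad L^*W=-\Pi\dv W
$$
are formally adjoint, and the Euler equations with initial condition $P_0$ read
\begin{equation}\label{euler}
\partial_tV=L^*(V\otimes V),\qquad V(0,\cdot)=P_0 .
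\end{equation}
By dualizing the search for a weak solution of least kinetic energy, Brenier \cite{Br} was led to maximize
$$
-\int \Big(\frac12\,E\cdot(\Id+2B)^{-1}E+P_0\cdot E\Big)
$$
among pairs $(E,B)$ such that
\begin{equation}\label{strong}
\partial_tB=LE,\qquad B(T,\cdot)=0 .
\end{equation}

The precise formulation is as follows. Let $\mathcal{W}$ be the space of smooth fields $W:Q\to\mathbb{S}$ with $W(0,\cdot)=0$. The class $\EB$ consists of the pairs of bounded Borel measures that satisfy the weak form of (\ref{strong}),\footnote{In \cite{Br} the test fields are products $\zeta(t)\psi(x)$. This gives the same class, by Fourier expansion in $x$. We have corrected a misprinted sign in the nonlocal part of $L^*$ in the arXiv version, whose theorem numbers we follow.}
\begin{equation}\label{weak}
\int \big(E\cdot L^*W+B:\partial_tW\big)=0\qquad\text{for all }W\in\mathcal{W},
\end{equation}
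and $\EB_{2,\infty}=\EB\cap(L^2\times L^\infty)$. As in \cite{Br}, up to the change $Z\to-Z$, the term $\frac12\int E\cdot(\Id+2B)^{-1}E$ stands for the number $K[E,B]\in[0,+\infty]$ given by
\begin{equation}\label{K}
-K[E,B]=\inf_{M\ge Z\otimes Z}\int \Big(\frac12\tr M+E\cdot Z+B:M\Big),
\end{equation}
where the pairs $(Z,M)$ are continuous. The problem is then
\begin{equation}\label{J}
\mathcal{J}[P_0]=\sup_{(E,B)\in\EB_{2,\infty}}F[E,B],\qquad
F[E,B]=-K[E,B]-\int P_0\cdot E .
\end{equation}

In \cite{Br}, existence and duality have separate proofs. Existence (Theorem 2.1 there) uses bounds on almost maximizers, weak-$*$ compactness and semicontinuity. The equality of $\mathcal{J}[P_0]$ with the least energy of sub-solutions (Theorem 4.3 there) uses the Fenchel--Rockafellar theorem in the space of continuous pairs. That second argument needs an interior point of the constraint $M\ge Z\otimes Z$, two Legendre transforms and the identification of a weak-$*$ closure. It applies to continuous $P_0$ and produces measures.

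Acharya, Stroffolini and Zarnescu \cite{ASZ} adapted the existence proof to include base states and viscosity. Vorotnikov \cite{V1} proved existence for a general class of quadratic equations. In \cite{V2} he obtained existence and absence of a duality gap for compressible models, again with continuous data and in spaces of measures.

Here we remove the constraint $M\ge Z\otimes Z$ at the outset, by means of the function
\begin{equation}\label{e}
e(Z,M)=\frac12\tr M+\frac d2\,\lambda_{\max}(Z\otimes Z-M),
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue. Section \ref{reformulation} shows that $K$ is, up to signs, the Legendre transform of $\int e$. In section \ref{existence0}, the maximizer is obtained as a supporting functional of $\int e$, with no compactness or semicontinuity argument and no condition on interior points. The same step gives the optimal value. The recovery of smooth solutions (Theorem 3.1 of \cite{Br}) and the duality with sub-solutions then follow by direct verification, in sections \ref{consistency} and \ref{duality0}. No result of \cite{Br} is used.

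\subsection*{Acknowledgment of earlier ideas}
The function $e$ is the generalized energy of De Lellis and Sz\'ekelyhidi \cite[Lemma 3.2 of the arXiv version]{DS}, applied to $Z$ and the trace-free part of $M$. The role of the identity $\tr B=0$ was seen by Brenier, who used it for his a priori bounds and in checking the hypothesis of the Fenchel--Rockafellar theorem. Obtaining a dual optimizer as a supporting functional is a classical method \cite[Chapter III]{ET}. A formal minimization over matrix potentials like our $W$ appears in \cite[Section 2]{V1}. The explicit multiplier of section \ref{consistency}, and the way its optimality is checked, are known: see the journal version of \cite{Br}, and \cite{V1,V2}. Our contribution is the observation that passing to $e$ merges existence and duality into one step.

\section{Reformulation of the dual functional}
\label{reformulation}
Since $\lambda_{\max}(Z\otimes Z-M)$ is the maximum of $(\xi\cdot Z)^2-\xi\cdot M\xi$ over unit vectors $\xi$, the function $e$ is convex. The largest eigenvalue is at least the average of the eigenvalues, so $e(Z,M)\ge\frac12|Z|^2\ge0$. Moreover
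$$
|e(Z,M)-e(Z',M')|\le\frac d2\,|Z\otimes Z-Z'\otimes Z'|+d\,|M-M'| .
$$
Hence $\int e$ is finite, convex and continuous on the whole Banach space
$$
X=L^2(Q,\mathbb{R}^d)\times L^1(Q,\mathbb{S}).
$$
We use $e$ through two facts, both immediate from (\ref{e}). The first is
\begin{equation}\label{below}
e(Z,M)\le\frac12\tr M\quad\text{whenever } M\ge Z\otimes Z .
\end{equation}
The second is that, for arbitrary $(Z,M)$, the matrix $\widehat M=M+\lambda_{\max}(Z\otimes Z-M)\,\Id$ satisfies
\begin{equation}\label{shift}
\widehat M\ge Z\otimes Z,\qquad \frac12\tr\widehat M=e(Z,M).
\end{equation}
Passing from $M$ to $\widehat M$ amounts to changing the pressure.

Now let $(E,B)\in\EB$. For a smooth scalar function $f$ on $Q$, take $W=(\int_0^tf\,ds)\,\Id$ in (\ref{weak}). As $\Pi$ annihilates gradients, $L^*W=0$, and we get $\int f\tr B=0$. Thus $\tr B=0$, and $\int B:\widehat M=\int B:M$ for every continuous pair $(Z,M)$. Note that $\widehat M$ is then continuous too. Comparing with (\ref{K}), we obtain the following formula, in which (\ref{below}) gives ``$\ge$'' and (\ref{shift}) gives ``$\le$''.

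\begin{Proposition}\label{legendre}
For every $(E,B)\in\EB$, we have $\tr B=0$ and
\begin{equation}\label{key}
-K[E,B]=\inf_{(Z,M)}\int\big(e(Z,M)+E\cdot Z+B:M\big),
\end{equation}
the infimum being over all continuous pairs, without constraint. If $(E,B)\in\EB_{2,\infty}$, it may equally be taken over $X$.
\end{Proposition}

The last assertion holds because the integral is then continuous on $X$, where continuous pairs are dense.

The estimates come from two substitutions in (\ref{key}). Suppose that $K[E,B]<\infty$. First take $M=0$. Since $e(Z,0)=\frac d2|Z|^2$, we find
$$
-\int E\cdot Z\le K[E,B]+\frac d2\|Z\|^2
$$
for all continuous $Z$. It follows that $E\in L^2$, and letting $Z\to-E/d$ in $L^2$ gives $\|E\|^2\le 2d\,K[E,B]$.

Next take $Z=0$ and $M=\pm f\,\xi\otimes\xi$, with $|\xi|=1$ and $f\ge0$ continuous. We have $e(0,f\xi\otimes\xi)\le f/2$ and $e(0,-f\xi\otimes\xi)=(d-1)f/2$. Since $f$ may be multiplied by any positive constant, the infimum in (\ref{key}) can be finite only if
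$$
-\frac12\int f\;\le\int f\,\xi\cdot B\xi\;\le\;\frac{d-1}2\int f
$$
for all such $f$ and $\xi$. This proves:

\begin{Proposition}\label{bounds}
If $(E,B)\in\EB$ and $K[E,B]<\infty$, then $(E,B)\in\EB_{2,\infty}$ and
$$
\frac1{2d}\|E\|^2\le K[E,B],\qquad
\mathrm{spect}(B)\subset[-1/2,(d-1)/2]\quad\text{a.e.}
$$
\end{Proposition}

\section{Solution of the concave maximization problem}
\label{existence0}
We use the Hahn--Banach theorem in the following form \cite[Theorem III.5]{RS}: \emph{if $p$ is a real-valued convex function on a real vector space, a linear form defined on a subspace and dominated there by $p$ has a linear extension to the whole space that is still dominated by $p$.}

Set
$$
m=\inf_{W\in\mathcal{W}}\int e(P_0+L^*W,\partial_tW).
$$
Since $e\ge0$ and $W=0$ is allowed, $0\le m\le\frac{Td}2\int_D|P_0|^2$. We show that $m$ is the maximum of $F$.

For $(E,B)\in\EB_{2,\infty}$ and $W\in\mathcal{W}$, insert $(Z,M)=(P_0+L^*W,\partial_tW)$ in (\ref{key}). By (\ref{weak}), this gives $F[E,B]\le\int e(P_0+L^*W,\partial_tW)$. Hence $F\le m$ on $\EB_{2,\infty}$.

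To reach the value $m$, consider on $X$ the convex function
$$
p(z,M)=\int e(P_0+z,M)-m .
$$
By the choice of $m$, it is nonnegative on the subspace
$$
Y=\{(L^*W,\partial_tW):W\in\mathcal{W}\}.
$$
So the zero form on $Y$ extends to a linear form $\ell\le p$ on $X$. As $p$ is bounded near the origin, $\ell$ is continuous. Therefore
$$
\ell(z,M)=-\int\big(E\cdot z+B:M\big)
$$
for some $(E,B)\in L^2\times L^\infty$. The vanishing of $\ell$ on $Y$ is exactly (\ref{weak}), so $(E,B)\in\EB_{2,\infty}$. With $Z=P_0+z$, the inequality $\ell\le p$ reads
$$
m\le\int\big(e(Z,M)+E\cdot(Z-P_0)+B:M\big)\qquad\text{for all }(Z,M)\in X,
$$
which by (\ref{key}) means $F[E,B]\ge m$. Thus $(E,B)$ is a maximizer and $\mathcal{J}[P_0]=m$.

It remains to record the estimates. Any maximizer $(E,B)$ has finite $K$, so Proposition \ref{bounds} bounds the spectrum of $B$ and gives
$$
0\le F[E,B]\le-\frac1{2d}\|E\|^2+\sqrt T\,\|P_0\|_{L^2(D)}\|E\| .
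$$
Hence $\|E\|\le2d\sqrt T\,\|P_0\|_{L^2(D)}$. Finally, (\ref{weak}) with $W=\zeta(t)\psi(x)$ shows that, for almost every $t$,
$$
B(t)=\nabla^sA(t),\qquad\text{where } A(t)=-\int_t^T\Pi E(s)\,ds .
$$
By Cauchy--Schwarz, $\|A(t_1)-A(t_0)\|_{L^2(D)}\le|t_1-t_0|^{1/2}\|E\|$, and $\nabla^s$ is bounded from $L^2(D)$ to $H^{-1}(D)\subset C^1(D)'$. We have proved:

\begin{Theorem}\label{existence}
For every divergence-free $P_0\in L^2(D,\mathbb{R}^d)$ of zero mean, the supremum in (\ref{J}) is attained, and
\begin{equation}\label{value}
\mathcal{J}[P_0]=\inf_{W\in\mathcal{W}}\int e(P_0+L^*W,\partial_tW),
\qquad 0\le\mathcal{J}[P_0]\le\frac{Td}2\int_D|P_0|^2 .
\end{equation}
Every maximizer $(E,B)$ satisfies
$$
\mathrm{spect}(B)\subset[-1/2,(d-1)/2]\ \text{ a.e.},\qquad
\int|E|^2\le4d^2T\int_D|P_0|^2 .
$$
After modification on a null set of times, $B$ belongs to $C^{1/2}([0,T],H^{-1}(D))$, and in particular to $C^{1/2}([0,T],C^1(D)'_{w*})$.
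\end{Theorem}

\begin{rem}\label{relaxed}
If $P_0$ is continuous, $F$ makes sense on all of $\EB$. By Proposition \ref{bounds}, it equals $-\infty$ outside $\EB_{2,\infty}$. Allowing measures in (\ref{J}) therefore changes neither the value nor the maximizers.
\end{rem}

\section{Recovery of smooth solutions}
\label{consistency}
For a smooth solution of the Euler equations, an optimal pair can be written down.

\begin{Theorem}\label{smooth}
Let $V$ be a smooth solution of (\ref{euler}) on $Q$. The linear problem
\begin{equation}\label{fvp}
\partial_tA+(\Id+2\nabla^sA)V+\nabla\varphi=0,\qquad\dv A=0,\qquad A(T,\cdot)=0
\end{equation}
has a unique smooth solution $(A,\nabla\varphi)$, and $A=(T-t)V$. Set
$$
E=\partial_tA+\nabla\varphi,\qquad B=\nabla^sA .
$$
If $T$ is so small that $2T\max_Q|\nabla^sV|<1$, then $\Id+2B$ is uniformly positive definite, $(E,B)$ is a maximizer of (\ref{J}), and $V=-(\Id+2B)^{-1}E$.
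\end{Theorem}

\subsection*{Proof of Theorem \ref{smooth}}
Write $\partial_tV+(V\cdot\nabla)V+\nabla\pi=0$, with a smooth pressure $\pi$. Since $2(\nabla^sV)V=(V\cdot\nabla)V+\frac12\nabla|V|^2$, the fields
$$
A=(T-t)V,\qquad\varphi=(T-t)\big(\pi-\tfrac12|V|^2\big)
$$
solve (\ref{fvp}). The difference $a$ of two solutions satisfies
$$
\frac12\frac d{dt}\int_D|a|^2=-\int_D2a\cdot(\nabla^sa)V=\int_Da\cdot(\nabla^sV)a,
$$
where we integrated by parts using $\dv a=\dv V=0$. As $a(T,\cdot)=0$, Gronwall's lemma gives $a=0$, and (\ref{fvp}) then determines $\nabla\varphi$.

Since $\Pi E=\partial_tA$, the pair $(E,B)$ satisfies (\ref{strong}), hence (\ref{weak}). The matrix $G=\Id+2B$ is at least $(1-2T\max_Q|\nabla^sV|)\,\Id$, and (\ref{fvp}) says that $E=-GV$. For $M\ge Z\otimes Z$, the integrand in (\ref{K}) is therefore
$$
\frac12G:M-V\cdot GZ\;\ge\;\frac12Z\cdot GZ-V\cdot GZ\;\ge\;-\frac12V\cdot GV,
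$$
with equality at $(Z,M)=(V,V\otimes V)$. Consequently
$$
F[E,B]=\int\Big(\frac12|V|^2+E\cdot(V-P_0)+B:V\otimes V\Big).
$$
Put $W=\int_0^tV\otimes V\,ds\in\mathcal{W}$. By (\ref{euler}), $(V-P_0,V\otimes V)=(L^*W,\partial_tW)$. So (\ref{weak}) and (\ref{value}) give
$$
F[E,B]=\frac12\int|V|^2=\int e(P_0+L^*W,\partial_tW)\ge\mathcal{J}[P_0],
$$
and $(E,B)$ is a maximizer. \qed

\section{Duality with sub-solutions}
\label{duality0}
Formula (\ref{value}) is already the duality theorem, up to a change of pressure. For continuous pairs, the following notion is the one used in Theorem 4.3 of \cite{Br}.

\begin{Definition}\label{def}
A pair $(Z,M)\in X$ is a sub-solution with initial condition $P_0$ if $M\ge Z\otimes Z$ a.e.\ and
\begin{equation}\label{sub}
\int\big(E\cdot(Z-P_0)+B:M\big)=0
\end{equation}
for every smooth pair $(E,B)$ satisfying (\ref{strong}). Its energy is $\frac12\int\tr M$.
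\end{Definition}

\begin{Theorem}\label{duality}
For every divergence-free $P_0\in L^2(D,\mathbb{R}^d)$ of zero mean, the infimum of the energy over sub-solutions with initial condition $P_0$ is finite and equal to $\mathcal{J}[P_0]$. If $P_0$ is continuous, the infimum over continuous sub-solutions has the same value, and this value is $\max_{(E,B)\in\EB}F[E,B]$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{duality}}
Given $W\in\mathcal{W}$, let $(Z,M)=(P_0+L^*W,\partial_tW)$. By (\ref{shift}), (\ref{weak}) and $\tr B=0$, the pair $(Z,\widehat M)$ is a sub-solution with energy $\int e(P_0+L^*W,\partial_tW)$. It is continuous if $P_0$ is. By (\ref{value}), these energies come arbitrarily close to $\mathcal{J}[P_0]$.

Conversely, let $(Z,M)$ be any sub-solution and $(E,B)$ a maximizer of (\ref{J}). We claim that (\ref{sub}) holds for this pair $(E,B)$. Let $\eta_\varepsilon(s,y)$ be a standard mollifier on $\mathbb{R}\times D$, supported in $\{0<s<\varepsilon,\ |y|<\varepsilon\}$, and define on $Q$ the smooth pair
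$$
(E_\varepsilon,B_\varepsilon)(t,x)=\int_Q\eta_\varepsilon(s-t,y-x)\,(E,B)(s,y)\,ds\,dy .
$$
Then $B_\varepsilon(T,\cdot)=0$. For $(t,x)\in Q$ and $S\in\mathbb{S}$, the field $W(s,y)=\eta_\varepsilon(s-t,y-x)S$ belongs to $\mathcal{W}$. Since $L$ commutes with translations, (\ref{weak}) for these fields says that $\partial_tB_\varepsilon=LE_\varepsilon$. So (\ref{sub}) holds for $(E_\varepsilon,B_\varepsilon)$. As $\varepsilon\to0$, this pair tends to $(E,B)$ in $L^2$ while $B_\varepsilon$ stays bounded in $L^\infty$, which proves the claim.

Now (\ref{key}), (\ref{sub}) and (\ref{below}) give
$$
\mathcal{J}[P_0]=F[E,B]\le\int e(Z,M)\le\frac12\int\tr M .
$$
The assertion about the class $\EB$ follows from Remark \ref{relaxed}. \qed

\end{document}
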